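\documentclass{amsart}

\usepackage{amssymb,amsmath,tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\CY}{\operatorname{CY}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Tor}{\operatorname{Tor}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Solution and non-abelian extension of Kashaev's 4d-TQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an explicit isomorphism between Kashaev's 4d-TQFT $M_\omega$ and a Crane--Yetter theory rescaled by an Euler factor, as conjectured by Williamson and Wang. It follows that the normalized invariant of a closed 4-manifold takes at most nine values as $\omega$ runs over all roots of unity. This proves Kashaev's finiteness conjecture with the optimal bound. We also extend the model to any finite dimensional quasitriangular $C^*$-Hopf algebra $H$. The extended model is a TQFT exactly when the $R$-matrix has full rank, and it is then the rescaled Crane--Yetter theory of $\Rep H$.
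\end{abstract}
\maketitle

\section{Introduction}
State sums on triangulations are the main source of combinatorial topological quantum field theories (TQFT) in four dimensions, the basic example being the \emph{Crane--Yetter model} of a ribbon fusion category \cite{CKY,BB}. Kashaev \cite{K1} found a model $M_\omega$ of a different appearance, whose variables live only on tetrahedra and whose input is a root of unity $\omega$ of order $N$; see \cite{K2,KS} for related constructions. He showed that it is a TQFT and, on the evidence of five examples, conjectured that $N^{3\chi(X)/2}M_\omega(X)$ takes finitely many values for each closed $X$. Williamson and Wang \cite{WW} conjectured that $M_\omega$ is equivalent to a Crane--Yetter theory, and that the general construction of \cite{K2} is related to the Crane--Yetter model as Kuperberg's invariant is to that of Turaev and Viro. Chaidez, Cotler and Cui \cite[Conjecture~4.13]{CCC} conjectured that $M_\omega$ is a trisection invariant, see also \cite[Conjecture~3.19]{MMT}. Here we identify the model, with or without boundary, first for finite abelian groups and then for Hopf algebras.

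All manifolds are compact, oriented, piecewise linear (PL), and triangulated as Delta complexes \cite{Hat}. For a 4-manifold $X$ with boundary $Y$, let $X_p$ be the set of $p$-simplices and $\nu_p=|X_p|-|Y_p|/2$. The sign $\epsilon(P)$ of a top dimensional simplex compares its vertex order with the orientation. When a simplex $s$ is understood and $f$ is a cochain of degree $\dim s-1$, we write $f_j=f(\partial_js)$.

Let $A$ be an abelian group of order $N$ with a non-degenerate bi-additive pairing $u\cdot w\in\Q/\Z$, not necessarily symmetric, and let $\e(t)=\exp(2\pi it)$. Cochains take values in $A$. A \emph{state} is a cochain $x\in C^3(X)$ such that $x_1=x_0+x_2$ and $x_3=x_2+x_4$ on each pentachoron. For $\xi\in C^3(Y)$ we put
\begin{equation}
M_A(X)(\xi)=N^{-\nu_0-\nu_4/2}\sum_{\text{states }x,\ x|_Y=\xi}\e\Bigl(\sum_{P\in X_4}\epsilon(P)\,x_0\cdot x_4\Bigr).
\end{equation}
For $A=\Z/N\Z$ and $\e(k\cdot m)=\omega^{km}$ this is $M_\omega$, with the boundary vertices given half weight so that gluing is plain contraction. On the other hand, for $b\in Z^2(Y)$ we put
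\begin{equation}
Z_A(X)(b)=N^{\nu_0-\nu_1}\sum_{B\in Z^2(X),\ B|_Y=b}q_X(B),
\end{equation}
where
\[
q_X(B)=\e\Bigl(-\sum_{P\in X_4}\epsilon(P)\,B(234)\cdot B(012)\Bigr).
\]
This is the Crane--Yetter state sum of the category of $A$-graded vector spaces with trivial associator and twist $q(u)=\e(-u\cdot u)$, in which the $15j$-symbol reduces to its single crossing \cite{CKY,Cui}.

In both models orientation reversal acts by complex conjugation. Such a state sum is a \emph{unitary TQFT} if it depends only on the PL type of $X$ relative to $Y$, as is well known for $Z_A$. The state space of $Y$ is then the image of the orthogonal projector given by $Y\times[0,1]$. Our first two results are the following.

\begin{theorem}\label{thm1}
$M_A$ is a unitary TQFT, unitarily isomorphic to $N^{-2\chi}Z_A$. In particular, for closed $X$,
\begin{equation}\label{eq:closed}
N^{3\chi(X)/2}M_A(X)=|H^2(X;A)|^{-1/2}\sum_{B\in H^2(X;A)}q_X(B).
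\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $X$ be closed of signature $\sigma$, let $h=|H^2(X;\Z/2\Z)|$, and for $N\not\equiv2\pmod4$ let $\gamma$ be the phase of $\sum_{k=1}^N\omega^{-k^2}$. Then
\begin{equation}
N^{3\chi(X)/2}M_\omega(X)=
\begin{cases}
\gamma^\sigma&\text{if $N$ is odd},\\
\sqrt h\,\gamma^\sigma&\text{if $N\equiv0\pmod4$},\\
\sqrt h&\text{if $N\equiv2\pmod4$ and $X$ is spin},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
This function of $\omega$ takes at most nine values, and exactly nine if and only if $\sigma$ is odd.
\end{theorem}

These theorems prove the equivalence conjectured in \cite{WW} and the conjecture of \cite{K1}. By \cite[Corollary~5.8]{CCC}, Theorem~\ref{thm1} also gives the conjectured identification with the trisection invariant of the cyclic triplet, up to an Euler factor and the orientation convention (Remark~\ref{rem:or}). For cyclic $A$, the Gauss sum on the right of \eqref{eq:closed} has recently been evaluated by Brewis \cite[Theorems~2.11 and~2.14]{Br}. What is new in Theorem~\ref{thm2} is that this sum computes $M_\omega$.

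Now let $H$ be a $C^*$-Hopf algebra of dimension $N$ with a unitary quasitriangular structure $R=R^1\otimes R^2$, summation being understood. We give $H$ the scalar product $\tr(x^*y)$, where $\tr$ is the regular character, and define
\begin{equation}\label{eq:Q}
Q\colon H^{\otimes2}\to H^{\otimes3},\quad Q(g\otimes h)=\frac1{\sqrt N}\,R^1g_{(2)}\otimes h_{(1)}g_{(1)}\otimes h_{(2)}R^2.
\end{equation}
A positive pentachoron carries $Q$, as a map from its faces $\partial_1,\partial_3$ to its faces $\partial_0,\partial_2,\partial_4$, and a negative one carries the adjoint $Q^\dagger$. Let $M_H(X)$ be $N^{-\nu_0}$ times the contraction of these maps along the interior tetrahedra. The algebra of functions on $A$, with $R(u,w)=\e(u\cdot w)$, gives back $M_A$. We denote by $\CY_H$ the Crane--Yetter theory of $\Rep H$, by $\bar X$ the manifold $X$ with reversed orientation, and by $\rk R$ the rank of the tensor $R$.

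\begin{theorem}\label{thm3}
$M_H$ is a TQFT if and only if $\rk R=N$. In that case it is unitarily isomorphic to the theory $X\mapsto N^{-2\chi(X)}\CY_H(\bar X)$.
\end{theorem}

Sections~\ref{sec:par} and~\ref{sec:red} contain an elementary proof of Theorem~\ref{thm1}, which uses neither Pachner moves nor changes of branching. Theorem~\ref{thm3} is proved in Section~\ref{sec:hopf} by skein theory. The last section, which is independent of Section~\ref{sec:hopf}, evaluates \eqref{eq:closed} for every $A$ and proves Theorem~\ref{thm2}.

\section{Parametrization of the states}\label{sec:par}
Let $\delta_+$ and $\delta_-$ be the differentials obtained from $\delta f=\sum_j(-1)^jf_j$ by omitting the first and the last term respectively. Their cocycle and cohomology groups are written $Z^p_\pm$ and $H^p_\pm$. For a 2-cochain $f$ we define two 3-cochains
\[
D_+f=f_1-f_0,\qquad D_-f=f_2-f_3.
\]
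Since $\delta=D_--D_+$, they coincide when $f$ is a cocycle, and we then write $Df$. Let $K_Y$ be the kernel of $D$ on $Z^2(Y)$, and let $n_p=|X_p|-|Y_p|$.

\begin{lemma}\label{lem:par}
\textup{(i)} The formula
\begin{equation}\label{eq:Phi}
\Phi(B,a,c)=DB+D_+a+D_-c
\end{equation}
defines a homomorphism of $Z^2(X)\times Z^2_+(X)\times Z^2_-(X)$ onto the group of states. Its restriction to the triples vanishing on $Y$ maps onto the states vanishing on $Y$, with kernel of order $N^{2n_1-n_0}$.

\textup{(ii)} If $a$ is $\delta_+$-exact and $c$ is $\delta_-$-exact, then $\Phi(B,a,c)\in DZ^2(X)$.

\textup{(iii)} $K_Y$ consists of coboundaries, and $|K_Y|=|Z^1_+(Y)|\,|Z^1_-(Y)|\,N^{-|Y_0|}$.
\end{lemma}
\begin{proof}
Let $\tilde C^p(X)$ be the group of tuples $g=(g^0,\dots,g^p)$ of $p$-cochains. We view $g^i$ as a function on simplices with the $i$-th vertex marked, and put
\[
(dg)^i=\sum_{j<i}(-1)^jg^{i-1}_j+\sum_{j>i}(-1)^jg^i_j.
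\]
This complex is $\bigoplus_vC^*(\mathrm{St}_v,L_v)$, where $L_v$ is the link of the vertex $v$, a 3-sphere or a 3-ball, and $\mathrm{St}_v$ is the abstract cone over $L_v$ with the vertex orders inherited from $X$. The subcomplex $\tilde C^*(X,Y)$ of tuples vanishing on $Y$ is $\bigoplus_vC^*(\mathrm{St}_v,\partial\mathrm{St}_v)$. Hence both complexes are exact in degrees at most $3$. Likewise $\tilde C^*(Y)$ is exact in degrees at most $2$. Taking the first component, the last component, or the sum of all components intertwines $d$ with $\delta_+$, $\delta_-$ or $\delta$ respectively.

In degrees $3$ and $2$ we have
\begin{align*}
d(0,x,-x,0)&=(0,\ x_2-x_3+x_4,\ x_0-x_1+x_3-x_4,\ x_1-x_0-x_2,\ 0),\\
d(g^0,g^1,g^2)&=(\delta_+g^0,\ g^0_0+D_-g^1,\ -D_+g^1-g^2_3,\ \delta_-g^2).
\end{align*}
So $x$ is a state if and only if $(0,x,-x,0)$ is closed, that is, of the form $dg$. Write $g=(-a,B+a+c,-c)$. Then $dg$ has the form $(0,x,-x,0)$ exactly when $\delta_+a=\delta_-c=\delta B=0$. In that case $D_-a=a_1$, so that $x=\Phi(B,a,c)$. The same argument applies in $\tilde C^*(X,Y)$. There the kernel of $\Phi$ is the group of closed elements of degree $2$, whose order is $|\tilde C^1(X,Y)|/|\tilde C^0(X,Y)|=N^{2n_1-n_0}$. This proves (i).

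If $a=\delta_+h^0$ and $c=\delta_-h^1$, then $g+d(h^0,h^1)$ has vanishing first and last components, which gives (ii). Finally, $b\in K_Y$ if and only if $d(0,b,0)=0$ on $Y$. This means that $(0,b,0)=d(h^0,h^1)$ with $h^0\in Z^1_+(Y)$ and $h^1\in Z^1_-(Y)$. Then $b=\delta(h^0+h^1)$, and each $b$ comes from $N^{|Y_0|}$ such pairs.
\end{proof}

In these variables the action splits into two independent parts.

\begin{lemma}\label{lem:act}
If $x=\Phi(B,a,c)$, then on each pentachoron
\begin{equation}\label{eq:act}
x_0\cdot x_4=-B(234)\cdot B(012)+a(234)\cdot c(012)+\delta\theta,
\end{equation}
where $\theta$ is the 3-cochain $(B+a)_0\cdot(B+c)_3-D_+(B+a)\cdot a_3-c_0\cdot x$.
\end{lemma}
\begin{proof}
For any state $y$, substituting $y_1=y_0+y_2$ and $y_3=y_2+y_4$ gives
\begin{align*}
\delta(y\cdot a_3)&=y_0\cdot\bigl(a(123)-a(023)\bigr)+y_2\cdot(\delta_+a)(0123)=-y_0\cdot(D_+a)_4,\\
\delta(c_0\cdot y)&=\bigl(c(123)-c(124)\bigr)\cdot y_4-(\delta_-c)(1234)\cdot y_2=-(D_-c)_0\cdot y_4.
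\end{align*}
Put $f=B+a$ and $g=B+c$. Then $D_+f$ is a state and $x=D_+f+D_-c=D_-g+D_+a$. Therefore
\begin{equation}\label{eq:act1}
x_0\cdot x_4=(D_+f)_0\cdot(D_-g)_4-\delta(D_+f\cdot a_3)-\delta(c_0\cdot x).
\end{equation}
Next, we have
\[
\delta(f_0\cdot g_3)=-f(234)\cdot(D_+g)_4+f(134)\cdot g(013)-(D_-f)_0\cdot g(012).
\]
Inserting $f(134)=f(234)+(D_+f)_0$ and $g(013)=g(012)+(D_-g)_4$, we rewrite the right hand side as
\[
(D_+f)_0\cdot(D_-g)_4+f(234)\cdot g(012)+f(234)\cdot(\delta g)_4-(\delta f)_0\cdot g(012).
\]
Here $(\delta g)_4=-c(012)$ and $(\delta f)_0=a(234)$, so the last three terms add up to $B(234)\cdot B(012)-a(234)\cdot c(012)$. Together with \eqref{eq:act1} this gives \eqref{eq:act}.
\end{proof}

\section{Reduction to the Crane--Yetter state sum}\label{sec:red}
For $b\in Z^2(Y)$, let $\theta_Y(b)=\sum_{t\in Y_3}\epsilon(t)\,b(123)\cdot b(012)$.

\begin{proposition}\label{prop1}
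The function $M_A(X)$ is supported on $DZ^2(Y)$, and for all $b\in Z^2(Y)$
\begin{equation}\label{eq:bdry}
M_A(X)(Db)=N^{-2\chi(X)}\,|K_Y|^{1/2}\,\e(\theta_Y(b))\,Z_A(X)(b).
\end{equation}
\end{proposition}

To sum over $a$ and $c$, we use the pairing
\[
\lambda(a,c)=\sum_{P\in X_4}\epsilon(P)\,a(p\dots4)\cdot c(0\dots p),\qquad a\in C^{4-p}(X),\ c\in C^p(X).
\]

\begin{lemma}\label{lem:dual}
For each $p$, $\lambda$ induces perfect pairings $H^{4-p}_+(X,Y)\times H^p_-(X)\to\Q/\Z$ and $H^{4-p}_+(X)\times H^p_-(X,Y)\to\Q/\Z$.
\end{lemma}
\begin{proof}
The two cases are symmetric, and we treat the first. Call a vertex of $L_v$ \emph{lower} or \emph{upper} according as it precedes or follows $v$, and let $L_v^-$ and $L_v^+$ be the subcomplexes spanned by the vertices of each kind. Let $t\colon L_v\to[0,1]$ be the sum of the barycentric coordinates of the upper vertices. The surface
\begin{equation}\label{eq:Sigma}
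\Sigma_v=t^{-1}(1/2)
\end{equation}
cuts $L_v$ into regular neighborhoods $U_v^\pm$ of $L_v^\pm$. Let $E_v\subset\mathrm{St}_v$ be the cone over $\partial L_v$, understood to be empty for interior $v$. The boundary of the 4-ball $\mathrm{St}_v$ is the union of the 3-manifolds $U_v^-$ and $U_v^+\cup E_v$ along their common boundary. By Poincar\'e--Lefschetz duality \cite[Theorem~3.43]{Hat} and the non-degeneracy of the pairing on $A$, the cup product pairs $H^p(\mathrm{St}_v,L_v^-)$ perfectly with $H^{4-p}(\mathrm{St}_v,L_v^+\cup E_v)$.

The complex $(C^*(X),\delta_-)$ is $\bigoplus_vC^*(v*L_v^-,L_v^-)$. Sending all upper vertices to $v$ defines an order preserving retraction $r_-\colon\mathrm{St}_v\to v*L_v^-$. As cones are contractible, $r_-^*$ identifies $H^*_-(X)$ with $\bigoplus_vH^*(\mathrm{St}_v,L_v^-)$. Similarly, the retraction $r_+$ sending all lower vertices to $v$ identifies $H^*_+(X,Y)$ with $\bigoplus_vH^*(\mathrm{St}_v,L_v^+\cup E_v)$.

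Consider a 4-simplex of $\mathrm{St}_v$. If its $p$-th vertex is lower, then $r_-^*c$ vanishes on the front $p$-face. If it is upper, then $r_+^*a$ vanishes on the back $(4-p)$-face. So only the simplices with $v$ in position $p$ contribute to the cup product, and their total contribution is $\lambda(a,c)$.
\end{proof}

\begin{lemma}\label{lem:sum}
One has
\[
\sum_{a\in Z^2_+(X,Y)}\ \sum_{c\in Z^2_-(X,Y)}\e(\lambda(a,c))=N^{2n_1-2n_0+\chi(X)-|Y_0|/2}\,|K_Y|^{1/2}.
\]
\end{lemma}
\begin{proof}
Put $h_p=|H^p_+(X,Y)|$. By Lemma~\ref{lem:dual}, the sum is $|Z^2_+(X,Y)|$ times the number of $\delta_-$-exact 2-cochains on $X$ which vanish on $Y$. This number is $N^{n_1}|Z^1_-(Y)|/|Z^1_-(X)|$. Moreover,
\[
|Z^2_+(X,Y)|=N^{n_1-n_0}\frac{h_0h_2}{h_1},\qquad
|Z^1_-(X)|=N^{|X_0|}\frac{|H^1_-(X)|}{|H^0_-(X)|}=N^{|X_0|}\frac{h_3}{h_4},
\]
where the last equality is again Lemma~\ref{lem:dual}. Since $h_0h_2h_4/(h_1h_3)=N^{\chi(X,Y)}=N^{\chi(X)}$, the sum equals $N^{2n_1-2n_0+\chi(X)-|Y_0|}|Z^1_-(Y)|$. Summing in the other order gives the same expression with $Z^1_+(Y)$. Thus $|Z^1_+(Y)|=|Z^1_-(Y)|$, and Lemma~\ref{lem:par}(iii) finishes the proof.
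\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1}]
Suppose that $\xi$ extends to a state $\Phi(B^0,a^0,c^0)$. By Lemma~\ref{lem:par}(i), the states extending $\xi$ are the images of the triples $(B,a,c)$ which agree with $(B^0,a^0,c^0)$ on $Y$, each obtained $N^{2n_1-n_0}$ times. The cochain $\theta|_Y$ is the same for all these triples. Hence Lemma~\ref{lem:act} gives
\begin{equation}\label{eq:fact}
M_A(X)(\xi)=N^{-\nu_0-\nu_4/2-2n_1+n_0}\,\e\bigl(\langle\theta,[Y]\rangle\bigr)\sum_Bq_X(B)\sum_{a,c}\e(\lambda(a,c)).
\end{equation}
Assume that this is not zero. Summing over $a$ first, we see from Lemma~\ref{lem:dual} that some $c$ in the range of summation is $\delta_-$-exact. In the same way, some $a$ is $\delta_+$-exact. By Lemma~\ref{lem:par}(ii), $\xi=DB|_Y$ for some $B\in Z^2(X)$. This proves the assertion on the support.

If $Db=DB|_Y$, then $b-B|_Y$ is a coboundary by Lemma~\ref{lem:par}(iii), so $b$ extends to a cocycle on $X$. Thus both sides of \eqref{eq:bdry} vanish when $b$ does not extend.

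When $b$ extends to $B^0$, we apply \eqref{eq:fact} to $(B^0,0,0)$ and use Lemma~\ref{lem:sum}. We obtain \eqref{eq:bdry} with the exponent $\nu_1-3\nu_0-\nu_4/2+\chi(X)$ in place of $-2\chi(X)$. The double of $X$ has $2\nu_p$ simplices of dimension $p$, and its vertex links have zero Euler characteristic. Hence $2\nu_3=5\nu_4$ and $2\nu_1-3\nu_2+4\nu_3-5\nu_4=0$. With $\chi(X)=\sum(-1)^p\nu_p$, these give
\begin{equation}\label{eq:DS}
\nu_4/2=\nu_1-3\nu_0+3\chi(X),\qquad\nu_2/2=2\nu_1-5\nu_0+5\chi(X),
\end{equation}
so the two exponents agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Proposition~\ref{prop1}, $M_A$ inherits topological invariance from $Z_A$. Define a map $U_Y$ from functions on $Z^2(Y)$ to functions on $C^3(Y)$ by
\begin{equation}
(U_Y\psi)(\xi)=|K_Y|^{-1/2}\sum_{b\in Z^2(Y),\ Db=\xi}\e(\theta_Y(b))\,\psi(b).
\end{equation}
It is multiplicative under disjoint union, and $U_{\bar Y}$ is its complex conjugate. It is a partial isometry from the functions $\psi$ for which $\e(\theta_Y)\psi$ is $K_Y$-invariant onto the functions supported on $DZ^2(Y)$. For a cobordism $X$ from $Y$ to $Y'$, Proposition~\ref{prop1} shows that the images of $Z_A(X)$ and $M_A(X)$ lie in the initial and the final space of $U_{Y'}$ respectively, and that
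\[
M_A(X)=N^{-2\chi(X)}U_{Y'}Z_A(X)U_Y^\dagger.
\]
For cylinders, this says that $U_Y$ restricts to a unitary map between the state spaces. For general $X$, it says that these maps intertwine the two theories.

For closed $X$, the number of 2-coboundaries is $N^{\nu_1-\nu_0}|H^0|/|H^1|$, and Poincar\'e duality gives $|H^0|^2|H^2|/|H^1|^2=N^{\chi(X)}$. Formula \eqref{eq:closed} follows.
\end{proof}

\section{Extension to Hopf algebras}\label{sec:hopf}
The main step towards Theorem~\ref{thm3} is the closed case.

\begin{proposition}\label{prop2}
If $\rk R=N$ and $X$ is closed, then $M_H(X)=N^{-2\chi(X)}\CY_H(\bar X)$.
\end{proposition}

We shall insert the surface $\Sigma=\bigsqcup_v\Sigma_v$ of \eqref{eq:Sigma} into the Crane--Yetter state sum and evaluate the result in two ways. Ribbon graphs are colored by the unitary ribbon category $\Rep H$, with the pivotal structure of vector spaces and the braiding $c(x\otimes y)=R^2y\otimes R^1x$.

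We recall the skein description of $\CY_H$ \cite{Ro,CKY,BB}. Let $W_k$ be the union of the handles of index at most $k$ in the decomposition dual to the triangulation, so that pentachora, tetrahedra and triangles give the handles of index $0$, $1$ and $2$. A colored ribbon graph $\Gamma\subset\partial W_1$ has an evaluation $\langle\Gamma\rangle$. One cuts along the belt spheres of the 1-handles, inserts dual bases of invariant tensors on the two sides of each cut, evaluates in the resulting 3-spheres, and sums. Let $\Omega$ be the attaching link of the 2-handles, each component colored by $\sum_V(\dim V)V$ with $V$ simple. Then
\begin{equation}\label{eq:CY}
\CY_H(X)=N^{\nu_0-\nu_1}\langle\Omega\rangle.
\end{equation}
By the handle slide property, $\Gamma\mapsto\langle\Gamma\cup\Omega\rangle$ is a linear form on the skein module of $\partial W_2$.

\subsection{Skein classes of surfaces}
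Let $S$ and $\varepsilon$ be the antipode and the counit, let $\tau=\tr/N$ be the Haar state, and let $\Lambda$ be the integral with $\varepsilon(\Lambda)=1$. We have $S^2=\id$, $\tau S=\tau$, $(S\otimes S)R=R$, $R^{-1}=S(R^1)\otimes R^2$, and the standard identities
\begin{equation}\label{eq:int}
\begin{gathered}
\tau(u_{(1)}x)u_{(2)}=\tau(ux_{(1)})S(x_{(2)}),\qquad u_{(1)}\tau(u_{(2)}S(x))=\tau(uS(x_{(1)}))x_{(2)},\\
N\tau(\Lambda_{(1)}x)\Lambda_{(2)}=S(x)=N\Lambda_{(1)}\tau(\Lambda_{(2)}x).
\end{gathered}
\end{equation}
Let $F$ be the left regular module with the scalar product $\tau(x^*y)$. The module maps $\Delta$ and $\varepsilon$ have the adjoints $\mu(x\otimes y)=\tau(S(x_{(2)})y)x_{(1)}$ and $\eta=N\Lambda$. These four maps make $F$ a Frobenius algebra in $\Rep H$ with $\mu\Delta=\id$ and $\varepsilon\eta=N$. It is symmetric, since $\varepsilon\mu(x\otimes y)=\tau(S(x)y)$ is a symmetric form. If $\mu_4\colon F^{\otimes4}\to F$ is the iterated product, then
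\begin{equation}\label{eq:cap}
\varepsilon\mu_4(w)=N\tau^{\otimes4}(w)\quad\text{for every invariant }w\in F^{\otimes4}.
\end{equation}
The endomorphisms of $F$ are the right multiplications $r_x$, $x\in H$. The adjoint of $r_x$ is $r_{x^*}$, and rotation by $\pi$ turns $r_x$ into $r_{S(x)}$.

Let $\Theta$ be a co-oriented compact surface in a 3-manifold. We remove open discs so that every component has boundary, and color a spine by $F$, with the Frobenius structure at the vertices. By the axioms of a symmetric Frobenius algebra and the relation $\mu\Delta=\id$, the resulting skein class $[\Theta]$ depends neither on the spine nor on the removed discs \cite{FRS}. A sphere component contributes the factor $N$.

\begin{lemma}\label{lem:abs}
A $V$-colored knot which runs parallel to a boundary circle of $\Theta$, with the surface framing, can be erased at the cost of a factor $\dim V$.
\end{lemma}
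\begin{proof}
After removing further discs, we can assume that the spine contains an embedded circle parallel to the knot. Orient it so that the knot is on its right, replacing $V$ by $V^*$ if necessary. The other edges are attached from the left by $\Delta$. So the circle and the knot form a single loop colored by the left $F$-comodule $F\otimes V$. Let $V_0$ be the space $V$ with the trivial action. The map $y\otimes v\mapsto y_{(1)}\otimes y_{(2)}v$ is an isomorphism $F\otimes V_0\to F\otimes V$ of left $F$-comodules in $\Rep H$. Inserting it with its inverse and sliding it around the loop, we replace $V$ by $V_0$.
\end{proof}

\begin{lemma}\label{lem:tube}
A standard torus contributes the factor $N/\rk R$. If $\rk R=N$, then $N^{-\chi(\Theta)/2}[\Theta]$ does not change when $\Theta$ is compressed along an embedded disc.
\end{lemma}
\begin{proof}
By \eqref{eq:cap} and \eqref{eq:int}, the value of the standard torus is
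\[
\varepsilon\mu_4(\id\otimes c^{\pm1}\otimes\id)(\Delta\eta\otimes\Delta\eta)=N\tau(R^1)\tau(R^2).
\]
The map $\phi\mapsto\phi(R^1)R^2$ is a Hopf algebra homomorphism $H^{*\mathrm{cop}}\to H$ \cite{Ra}, whose image $H'$ has dimension $\rk R$. It sends the normalized integral $\tau$ to the normalized integral of $H'$, on which the Haar state $\tau|_{H'}$ takes the value $1/\dim H'$. This proves the first assertion.

Near a compressing disc, $\Theta$ is a tube. By removing two discs we reduce the tube to an annulus joined to the rest of $\Theta$ by one band at each end. This piece lies in a ball and defines an endomorphism $\Pi$ of $F$, which is one of the two center projectors of \cite{FFRS}. Since holes can be filled, we have $\Pi^2=\Pi$, $\Pi\eta=\eta$ and $\varepsilon\Pi=\varepsilon$. The trace of $\Pi$ is the value of the standard torus. If $\rk R=N$, then $\Pi$ has rank one, so $\Pi=\eta\varepsilon/N$. Thus a compression multiplies $[\Theta]$ by $N$, while it increases $\chi(\Theta)$ by $2$.
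\end{proof}

\subsection{The weight of a pentachoron}
The manifold $\partial W_2$ is obtained from the links $L_v$ by removing small balls around their vertices and joining the resulting spheres along the edges of $X$. So $\Sigma$ lies in $\partial W_2$. We take the side facing $L_v^+$ as its \emph{front} side.

The cells of $\Sigma$ correspond to the simplices of $X$ with a marked vertex which is neither first nor last. There is one vertex for each triangle, two edges for each tetrahedron, and three faces for each pentachoron. Hence
\begin{equation}\label{eq:chiS}
\chi(\Sigma)=\nu_2-2\nu_3+3\nu_4=\nu_2-2\nu_4.
\end{equation}
The surface meets each 2-handle $D^2\times D^2$ in one disc $D^2\times\{\mathrm{pt}\}$, located at the middle corner of the corresponding triangle. Therefore the boundary circles of $\Sigma^\circ=\Sigma\cap\partial W_1$ are parallel to the components of $\Omega$ and give their framings.

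\begin{lemma}\label{lem:pent}
One has $\langle[\Sigma^\circ]\rangle=N^{\nu_0-3\nu_4/2}M_H(X')$, where $X'$ is $X$ or $\bar X$, the alternative being the same for all $H$ and $X$.
\end{lemma}
\begin{proof}
\emph{The surface in a 0-handle.} We identify the 0-handle of a pentachoron $P$ with the dual simplex $p_0\dots p_4$. The 1-handle of $\partial_iP$ is attached along a small ball around $p_i$, the link $\Omega$ runs along the edges, and the facet opposite to $p_j$ is part of the link of the $j$-th vertex of $P$. The piece $\Sigma^j$ of $\Sigma^\circ$ in this facet separates the 2-faces opposite to the $p_k$ with $k<j$ from those with $k>j$, the latter being on the front side. So, up to isotopy and with the corners cut off, $\Sigma^1$ is the triangle $p_2p_3p_4$, $\Sigma^3$ is the triangle $p_0p_1p_2$, and $\Sigma^2$ is a saddle in the facet $p_0p_1p_3p_4$ bounded by the circuit $p_0p_3p_1p_4$.

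The small sphere around $p_i$ is the boundary of a tetrahedron whose vertices $u_0,\dots,u_3$ point to the other $p_k$ in increasing order. The 1-handles preserve this numbering. The surface meets the sphere in the arcs $u_2u_3$ and $u_0u_1$, whose front sides face the triangles $u_0u_2u_3$ and $u_0u_1u_2$. These triangles lie on the same side of the quadrilateral $u_0u_1u_2u_3$. Hence the cone over this quadrilateral is a band joining the two arcs compatibly with the co-orientation. We call it the $i$-th band and put on it a coupon $r_{x_i}$ directed from $u_2u_3$ to $u_0u_1$.

As $x_i$ runs over $H$, we get all invariant tensors at the cut. The bands on the two sides of a cut form a flat annulus with oppositely directed coupons. So the dual bases are to be taken with respect to the symmetric form
\[
(x,y)=\tr(r_{S(x)}r_y)=N\tau(S(x)y).
\]

Let $G\subset S^3$ be the union of the three discs and the five bands. We claim that $G$ is the blackboard thickening of the following diagram, front side up, for one sign of $P$, and of its mirror image for the other sign:
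\[
\begin{tikzpicture}[scale=1.1,v/.style={circle,draw,fill=white,inner sep=1pt}]
\draw[thick] (-1,0) .. controls (0.9,0.7) and (0.8,1.4) .. (0,2);
\draw[line width=6pt,white] (1,0) .. controls (-0.9,0.7) and (-0.8,1.4) .. (0,2);
\draw[thick] (1,0) .. controls (-0.9,0.7) and (-0.8,1.4) .. (0,2);
\draw[thick] (-1,0) .. controls (-1.6,1) and (-1.2,1.9) .. (0,2);
\draw[thick] (1,0) .. controls (1.6,1) and (1.2,1.9) .. (0,2);
\draw[thick] (-1,0)--(1,0);
\node[v] at (-1,0) {$\scriptstyle\Sigma^1$};
\node[v] at (1,0) {$\scriptstyle\Sigma^3$};
\node[v] at (0,2) {$\scriptstyle\Sigma^2$};
\node at (-1.45,1.1) {$3$}; \node at (-0.72,1.2) {$0$};
\node at (0.72,1.2) {$4$}; \node at (1.45,1.1) {$1$};
\node at (0,-0.22) {$2$};
\end{tikzpicture}
\]
The truncated triangle $p_1p_2p_3$ fills a boundary circle of $G$ which runs along the bands $1,2,3$. Together with the cyclic order $0,3,1,4$ at $\Sigma^2$, this shows that $G$ is the ribbon graph above as an abstract surface, the filled circle being the outer face. After the filling, $G$ becomes a punctured torus. On it, a curve $\alpha$ through the bands $0,1$ and a curve $\beta$ through the bands $3,4$ meet once, at the center of the saddle.

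The curve $\alpha$ bounds a disc on the front side. This disc follows the edge $p_0p_1$. It leaves $\Sigma^2$ inside the facet $p_0p_1p_3p_4$, crosses the face $p_0p_1p_3$, and reaches $\Sigma^3$ through the facet $p_0p_1p_2p_3$. Likewise $\beta$ bounds a disc on the back side, which follows $p_3p_4$, crosses $p_1p_3p_4$, and reaches $\Sigma^1$ through $p_1p_2p_3p_4$. The interiors of these discs miss each other and the punctured torus. A regular neighborhood of the union is therefore a ball in which the punctured torus is standard. The diagram has two such discs as well, above $\alpha$ and below $\beta$, and the claim follows.

\emph{The value of the diagram.} Each coupon points from a disc $\Sigma^j$ to one with larger $j$. Reading upwards, we find the value
\[
w=\varepsilon\mu_4(\id\otimes c^{-1}\otimes\id)(r_{x_3}\otimes r_{x_4}\otimes r_{S(x_0)}\otimes r_{S(x_1)})(\Delta\otimes\Delta)(\id\otimes r_{x_2})\Delta\eta.
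\]
Put $g=x_1$, $h=x_3$ and $y\otimes z=\Lambda_{(1)}\otimes\Lambda_{(2)}x_2$. By \eqref{eq:cap} and \eqref{eq:int},
\begin{align*}
w&=N^2\,\tau(y_{(1)}h)\,\tau(R^2y_{(2)}x_4)\,\tau(S(R^1)z_{(1)}S(x_0))\,\tau(z_{(2)}S(g))\\
&=N^2\,\tau(yh_{(1)})\,\tau(zS(g_{(1)}))\,\tau(R^2S(h_{(2)})x_4)\,\tau(S(R^1)g_{(2)}S(x_0))\\
&=N\,\tau(S(h_{(1)})x_2S(g_{(1)}))\,\tau(S(R^2)S(h_{(2)})x_4)\,\tau(R^1g_{(2)}S(x_0))\\
&=N^{-3/2}\,\bigl(x_0\otimes x_2\otimes x_4,\ Q(x_1\otimes x_3)\bigr).
\end{align*}
Put $\bar x=S(x^*)$, so that $(\bar x,y)=\tr(x^*y)$. By unitarity, the value of the mirror diagram at $(x_i)$ is the complex conjugate of $w$ at $(\bar x_i)$. It thus equals $N^{-3/2}\bigl(x_1\otimes x_3,\ Q^\dagger(x_0\otimes x_2\otimes x_4)\bigr)$. Summing over dual bases composes the maps $Q$ and $Q^\dagger$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop2}]
Since $\sum_V(\dim V)^2=N$, Lemma~\ref{lem:abs} gives $\langle[\Sigma]\cup\Omega\rangle=N^{\nu_2}\langle[\Sigma^\circ]\rangle$. Combining this with Lemma~\ref{lem:pent}, \eqref{eq:chiS} and \eqref{eq:DS}, we obtain, for any $R$,
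\begin{equation}\label{eq:defect}
M_H(X')=N^{-2\chi(X)}\,N^{\nu_0-\nu_1}\,\bigl\langle N^{-\chi(\Sigma)/2}[\Sigma]\cup\Omega\bigr\rangle.
\end{equation}
The neighborhood $U_v^-$ is built from balls around the vertices of $L_v^-$ by attaching a handle for each of its other simplices. We take these balls slightly larger than those removed in the description of $\partial W_2$. Then all the handles lie in $\partial W_2$. So $\Sigma$ is obtained there from a union of spheres by compressions, their inverses, and deletions of spheres. If $\rk R=N$, Lemma~\ref{lem:tube} shows that $N^{-\chi(\Sigma)/2}[\Sigma]$ is the empty skein. By \eqref{eq:CY}, $M_H(X')=N^{-2\chi(X)}\CY_H(X)$.

To decide the alternative, let $H$ be the algebra of functions on $A=\Z/3\Z$. The twist of $\Rep H$ is $q^{-1}$, so $\CY_H(X)=Z_A(\bar X)$, and this number is not real for $X=\C P^2$. Theorem~\ref{thm1} now forces $X'=\bar X$.
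\end{proof}

\subsection{Manifolds with boundary}
The following fact is an instance of the reconstruction theorem of McNamara and Wang \cite{MW}. We include a short proof for our setting.

\begin{lemma}\label{lem:rec}
Two unitary TQFTs which agree on closed 4-manifolds are unitarily isomorphic.
\end{lemma}
\begin{proof}
The values on $Y\times S^1$ show that the state spaces of $Y$ have equal dimensions. Choose one $Y$ from each pair $\{Y,\bar Y\}$ of connected triangulated 3-manifolds, identify its two state spaces unitarily, and let $\mathcal G$ be the product of their unitary groups. This compact group acts on the tensors assigned to 4-manifolds.

Fix finitely many 4-manifolds. By the first fundamental theorem of invariant theory, the $\mathcal G$-invariant polynomials in their tensors and the conjugate tensors are spanned by complete contractions. These are values on closed manifolds, so they agree for the two theories. Invariant polynomials separate the orbits of a compact group. Hence the elements of $\mathcal G$ matching the two theories on the chosen manifolds form a non-empty closed set. By compactness, one element matches them on all manifolds.
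\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $\rk R=N$, and let $X^1,X^2$ be triangulations of the same manifold which agree on the boundary. Then
\[
\|M_H(X^1)-M_H(X^2)\|^2=\sum_{i,j=1}^2(-1)^{i+j}M_H(\bar X^i\cup X^j)=0
\]
by Proposition~\ref{prop2}. (Positivity is also used to prove invariance of a state sum in \cite{Ho}.) So $M_H$ is a unitary TQFT. The theory $\CY_H$ is unitary because $\Rep H$ is, and Lemma~\ref{lem:rec} gives the isomorphism.

For the converse, triangulate $S^4$ as the join of the boundaries of a triangle $abc$ and a tetrahedron $wxyz$. For the order $a<b<w<x<y<c<z$, each $L_v^-$ is empty, collapsible, or the whole link, so $\Sigma$ consists of spheres. For the order $a<b<c<w<x<y<z$, the only exceptions are $L_c^-$, which is a pair of points, and $L_w^-$, which is an unknotted circle. Now $\Sigma$ consists of spheres and one standard torus. By \eqref{eq:defect}, Lemma~\ref{lem:tube} and $\CY_H(S^4)=N$, the two values of $M_H$ are $N^{-3}$ and $N^{-2}/\rk R$. They differ unless $\rk R=N$.
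\end{proof}

\begin{remark}
These two triangulations differ only in the branching. So, when $\rk R<N$, no normalization depending on the numbers of simplices restores invariance. This applies to the solutions of \cite{K2} associated with degenerate bi-characters of finite groups.
\end{remark}

\begin{remark}
Let $G$ be a finite group with an irreducible projective representation of dimension $|G|^{1/2}$. This representation determines a unitary twist of $\C[G]$ \cite{Wa}, and the twisted Hopf algebra $H$ is minimal triangular, so that $\rk R=|G|$ \cite{EG}. Since $\Rep H\simeq\Rep G$, Theorem~\ref{thm3} and \cite{BB} give
\[
M_H(X)=|G|^{-\chi(X)-1}\,|\operatorname{Hom}(\pi_1(X),G)|
\]
for closed connected $X$. Such a group need not be abelian, so the extended model can see non-abelian quotients of the fundamental group.
\end{remark}

\section{Values on closed manifolds}
Let $s\colon A\to\hat A$ be the homomorphism given by the symmetric form $u\cdot w+w\cdot u$, and let $A_0$ be its kernel. On $A_0$ we have $q=(-1)^\rho$ for a homomorphism $\rho\colon A_0\to\Z/2\Z$. If $\rho=0$, then $|\sum_uq(u)|^2=N|A_0|$, and we let $\gamma$ be the phase of $\sum_uq(u)$.

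\begin{proposition}\label{prop3}
For closed $X$ of signature $\sigma$,
\[
\frac{N^{3\chi(X)/2}M_A(X)}{|H^2(X;A_0)|^{1/2}}=
\begin{cases}
\gamma^\sigma&\text{if }\rho=0,\\
1&\text{if $\rho\ne0$ and $w_2(X)\cup\rho_*H^2(X;A_0)=0$},\\
0&\text{otherwise}.
\end{cases}
\]
\end{proposition}
\begin{proof}
We can assume that $X$ is connected. Let $T$ be the torsion subgroup of $H^2(X;\Z)$, which is isomorphic to that of $H^3(X;\Z)$, and let $J$ be the intersection lattice. Splitting the integral cochain complex into elementary complexes gives a decomposition, natural in $A$,
\begin{equation}\label{eq:uct}
H^2(X;A)=(T\otimes A)\oplus(J\otimes A)\oplus\Tor(T,A).
\end{equation}
The form $q_X$ is trivial on the first summand, which is orthogonal to the second.

\emph{The modulus.} By Poincar\'e duality, the radical $\mathcal R$ of the polarization of $q_X$ is the kernel of $s_*\colon H^2(X;A)\to H^2(X;\hat A)$. Its three components are $\ker(\id_T\otimes s)$, $J\otimes A_0$ and $\Tor(T,A_0)$. The first has the same order as $T\otimes\operatorname{coker}s\cong T\otimes A_0$. So $|\mathcal R|=|H^2(X;A_0)|$, and $I\subset\mathcal R\subset I+T\otimes A$, where $I$ is the image of $H^2(X;A_0)$.

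On $A_0$, the form $u\cdot w-\rho(u)\rho(w)/2$ is alternating. It is therefore the antisymmetrization of a bi-additive form, and contributes nothing to a cup square. By Wu's formula, $q_X(B)=(-1)^{\langle w_2\cup\rho_*B,[X]\rangle}$ for $B\in H^2(X;A_0)$. If this character is non-trivial, the sum in \eqref{eq:closed} vanishes. Otherwise $q_X$ is trivial on $\mathcal R$, and $|\sum q_X|^2=|H^2(X;A)|\,|\mathcal R|$, as required.

\emph{The phase.} Assume that $q_X$ is trivial on $I$. Averaging over $T\otimes A$ restricts the sum to those $B$ for which $s_*B$ annihilates $T\otimes A$. The annihilator of $T\otimes A$ contains $(T\oplus J)\otimes\hat A$, and equals it by counting. So the third component of $B$ in \eqref{eq:uct} lies in $\Tor(T,A_0)\subset I$ and does not affect $q_X(B)$. Hence the sum is a positive multiple of the Gauss sum $g(J)$ over $J\otimes A$.

The number $g(J)$ is multiplicative under orthogonal sums and depends only on the form on $J/NJ$. We use the standard facts on unimodular lattices \cite{MH}. The lattice $J\oplus\langle1\rangle\oplus\langle-1\rangle$ is odd and indefinite, hence diagonal. If $\rho=0$, it follows that $g(J)$ has the phase $\gamma^\sigma$. If $\rho(u)\neq0$, then $q_X(j\otimes u)=(-1)^{j^2}$ for $j\in J$, so $J$ is even. An even unimodular lattice is a sum of hyperbolic planes over the $p$-adic integers for each $p$, and hence modulo $N$. A hyperbolic plane has $g=N|A_0|$, so $g(J)>0$.
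\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For odd $N$ we have $A_0=0$. For even $N$ we have $A_0=\{0,N/2\}$ and $q(N/2)=(-1)^{N/2}$. The formula is thus a case of Proposition~\ref{prop3}. By the classical evaluation of quadratic Gauss sums, $\gamma$ is a fourth root of unity for odd $N$, and a primitive eighth root of unity for $4\mid N$. All eight possibilities occur for $N\in\{3,5,8\}$. This gives at most $4+4+1$ values. If $\sigma$ is odd, then $X$ is not spin and the nine values are distinct. If $\sigma$ is even, there are at most $2+2+1$ values.
\end{proof}

Table~\ref{tab} lists $N^{3\chi(X)/2}M_\omega(X)$ for several manifolds.
\begin{table}[h]
\[
\begin{array}{|c|c|c|c|}
\hline
X&N\text{ odd}&N\equiv2\ (\mathrm{mod}\ 4)&N\equiv0\ (\mathrm{mod}\ 4)\\
\hline\hline
S^4,\ S^3\times S^1&1&1&1\\
\hline
S^2\times S^2,\ S^2\times T^2&1&2&2\\
\hline
\C P^2&\gamma&0&\sqrt2\,\gamma\\
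\hline
T^4&1&8&8\\
\hline
\text{K3 surface}&1&2^{11}&2^{11}\\
\hline
\text{Enriques surface}&1&0&2^6\\
\hline
\end{array}
\]
\caption{}\label{tab}
\end{table}

\begin{remark}\label{rem:or}
The first three rows recover the five examples of \cite{K1}. With our conventions, the value $N^{-1/2}\sum_k\omega^{k^2}$ given there belongs to the orientation of $\C P^2$ with signature $-1$.
\end{remark}

\end{document}
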